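\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\si{\sigma}
\def\ga{\gamma}
\def\de{\delta}
\def\ka{\kappa}
\def\la{\lambda}
\def\La{\Lambda}
\def\eps{\epsilon}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\one{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}

\title{The critical curve of layered Kac systems to second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ising model on $\Z\times\Z$ whose rows carry a Kac potential of range
$\ga^{-1}$ and strength $\beta$, and are coupled by nearest neighbor bonds of strength
$\eps$. Fontes, Marchetti, Merola, Presutti and Vares proved that at $\beta=1$ any fixed
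$\eps>0$ orders the system when $\ga$ is small, and conjectured a threshold of order
$\ga^{2/3}$. We determine the critical curve in the window $\eps\asymp\ga^{2/3}$ up to
$O(\ga^{4/3})$. It is the rescaled critical curve of a chain of quartic oscillators,
translated by an explicit multiple $\theta_J\ga$ of $\ga$. At $\beta=1$ the threshold is
${\rm const}\cdot\ga^{2/3}+O(\ga)$, and the correction is exactly of order $\ga$ unless
$\theta_J=0$. The spontaneous magnetization is obtained with the same precision.
\end{abstract}

\section{Introduction}

Let $\si(x,i)=\pm1$, $(x,i)\in\Z\times\Z$, be Ising spins with formal Gibbs weight
\begin{equation}\label{model}
\exp\Big\{\frac\beta2\sum_i\sum_{x\ne y}J_\ga(x-y)\si(x,i)\si(y,i)
+\eps\sum_{x,i}\si(x,i)\si(x,i+1)\Big\}.
\end{equation}
The rows $\Z\times\{i\}$ are the \emph{layers}. Here $J_\ga(0)=0$ and
$J_\ga(x)=c_\ga\ga J(\ga x)$ for $x\neq0$, with $c_\ga$ such that $\sum_xJ_\ga(x)=1$.
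The profile $J$ is an even Lipschitz probability density on $\R$ which vanishes outside
$[-1,1]$ and has $J(0)>0$. Call $\mu^\pm$ the plus and minus DLR measures and
$m_\ga(\beta,\eps)$ the mean of a spin under $\mu^+$. This is nondecreasing in $\beta$ and
$\eps$, and it is positive if and only if $\mu^+\ne\mu^-$. Set
\[
\eps_c(\beta,\ga)=\inf\{\eps>0: m_\ga(\beta,\eps)>0\},\qquad
\beta_c(\eps,\ga)=\inf\{\beta>0: m_\ga(\beta,\eps)>0\}.
\]

The main theorem of Fontes, Marchetti, Merola, Presutti and Vares \cite{F2} concerns the
mean field critical value $\beta=1$, and says that $\eps_c(1,\ga)\to0$ as $\ga\to0$. They
conjectured that the order is $\ga^{2/3}$. We find the leading term, and also the size and
the sign of the first correction. Two numbers attached to $J$ are involved:
\begin{equation}\label{theta}
D=\int s^2J(s)\,ds,\qquad
\theta_J=\frac1{2\pi}\int_\R\Big(\frac{\hat J(k)^2}{1-\hat J(k)}-\frac2{Dk^2}\Big)dk,
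\end{equation}
where $\hat J(k)=\int e^{iks}J(s)\,ds$.

\begin{thm}\label{thm1}
There are absolute constants $\ka_c>0$ and $0<c_1\le c_2$ such that for every $J$, as
$\ga\to0$,
\[
\eps_c(1,\ga)=\ka_cD^{-1/3}\ga^{2/3}+s_\ga\,\theta_J\,\ga+O(\ga^{4/3}),
\qquad c_1\le s_\ga\le c_2 .
\]
\end{thm}

Theorem \ref{thm1} is a special case of a result on the critical curve. To state it,
consider a ring of $L$ quantum oscillators, with Hamiltonian on $L^2(\R^L)$
\begin{equation}\label{chain}
\mathcal H=\sum_{i\in\Z_L}\Big(-\frac{\partial^2}{\partial\phi_i^2}+\frac{\phi_i^4}{12}
-\frac b2\phi_i^2-\ka\phi_i\phi_{i+1}-\eta\phi_i\Big),
\end{equation}
and define
\[
M_{T,L}(b,\ka,\eta)=\frac{{\rm Tr}\,\phi_0e^{-T\mathcal H}}{{\rm Tr}\,e^{-T\mathcal H}},
\qquad M(b,\ka)=\lim_{\eta\downarrow0}\limsup_{L\to\infty}\lim_{T\to\infty}
M_{T,L}(b,\ka,\eta),
\]
\[
\cK(b)=\inf\{\ka>0:M(b,\ka)>0\},\qquad \de_\ga=D^{-1/6}\ga^{1/3}.
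\]

\begin{thm}\label{thm2}
$\cK$ is a decreasing bijection from $\R$ to $(0,\infty)$, and both $\cK$ and its inverse
$\mathcal B$ are locally Lipschitz. Uniformly for $\ka$ in compact subsets of $(0,\infty)$
and $b$ in compact subsets of $\R$,
\begin{align}
\beta_c(\ka\de_\ga^2,\ga)&=1+\mathcal B(\ka)\de_\ga^2+\theta_J\ga+O(\ga^{4/3}),\label{bc}\\
\eps_c(1+b\de_\ga^2+\theta_J\ga,\ga)&=\cK(b)\de_\ga^2+O(\ga^{4/3}).\label{ec}
\end{align}
\end{thm}

The expansions come from a bound on the order parameter which is uniform across the
transition.

\begin{thm}\label{thm3}
For each $J$ and each compact subset of $\R\times(0,\infty)$ there is $C$ such that, for
$(b,\ka)$ in that set and all small $\ga$,
\[
e^{-C\de_\ga^2}M(b-C\de_\ga^2,\ka)\le
\frac{m_\ga(1+b\de_\ga^2+\theta_J\ga,\ \ka\de_\ga^2)}{\de_\ga}
\le e^{C\de_\ga^2}M(b+C\de_\ga^2,\ka).
\]
\end{thm}

The constant $\theta_J$ can have either sign. The density $\frac12e^{-|s|}$ gives
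$-\frac12$ in \eqref{theta} and dilations preserve the sign, so $\theta_J<0$ for suitable
truncations of it. For $J=\frac12J_0+\frac N2J_0(N\,\cdot)$, instead,
$\theta_J\ge\frac12\int J^2-C$, which is positive for large $N$.

One question remains open. In Theorem \ref{thm1}, $\ka_c=\cK(0)$ and $-s_\ga$ is a
difference quotient of $\cK$ at $0$. We do not prove that $\cK$ is differentiable there, so
we do not claim that $s_\ga$ converges. This does not affect \eqref{bc}, whose second
coefficient is explicit. Moreover \eqref{ec} gives
$\eps_c(1+b\de_\ga^2,\ga)=\cK(b)\de_\ga^2-\cK'(b)\theta_J\ga+o(\ga)$ for almost every $b$.

For fixed $\beta>1$, a vertical coupling equal to any power of $\ga$ produces order
\cite{F1}. For $\beta=1$ and fixed small $\eps$, the Lebowitz--Penrose limit was computed by
Cassandro, Colangeli and Presutti \cite{CCP}. The quartic oscillator appears in the
critical region of one dimensional Kac models already in \cite{HKU}, and the dynamical
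counterpart is in \cite{BPRS,FR}. At $b=0$ the path measure of \eqref{chain} is, in other
units, the layered $\phi^4_1$ measure proposed in \cite{F2}. Thus $0<\cK(0)<\infty$ is the
second conjecture of that paper, with the transition defined by the spontaneous
magnetization.

Mountford, Vares and Xue \cite{MVX} found the exponent $2/5$ for the analogous percolation
model. A remark in their introduction infers that \eqref{model} is disordered at $\beta=1$
when $\eps\ga^{-2/5}$ is small, which would contradict Theorem \ref{thm1}. That remark
assigns the random cluster parameter $1-e^{-J_\ga}$ to a horizontal bond, whereas for
\eqref{model} it is $1-e^{-2J_\ga}$. The dominating percolation therefore has mean
horizontal degree close to $2$, and their theorem does not apply to it.

Our proof joins the Kac system to the oscillator chain by a path of ferromagnets. We show
that the derivative of the magnetization along the path is much smaller than its derivative
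in $b$. Comparing critical points in this way is the method of Aizenman and Grimmett
\cite{AG}. Here the couplings change by a factor of order one, and the smallness comes from
cancellations in the DLR equations. To control the remainders we combine these equations
with correlation inequalities, as Brydges, Fr\"ohlich and Sokal \cite{BFS} did for
$\phi^4$ fields. The two main tools are a version of Newman's Gaussian inequality \cite{N}
for \emph{derivatives} of correlations, and a Harnack inequality for such derivatives. The
intermediate systems use sums of Ising spins, as in Simon and Griffiths \cite{SG}.

Outline of the paper: Section \ref{s2} introduces the systems met along the path, and
Section \ref{s3} bounds their correlations. In Section \ref{s4} we change the kernel while
splitting each spin in two. In Section \ref{s5} the two halves become sites of a finer
lattice. These steps are iterated in Section \ref{s6}. Section \ref{s7} studies $\cK$, and
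Section \ref{s8} concludes the proofs. The Appendices contain the Fourier estimates, a
finite volume scaling limit and a Peierls argument.

\section{Admissible systems}\label{s2}

Fix $A\ge1$, let $\de>0$ be small and put $r=\de^{-3}$. We work on the torus
$\T=\Z_n\times\Z_L$, with $n\ge\de^{-4}$ even and $L\ge4$. Sites are now written
$x=(x_1,x_2)$. Functions on $\T$ are identified with periodic functions on $\Z^2$, and
$\one_{x=y}$ refers to equality in $\T$. Each site carries two Ising spins, which enter
through
\[
S_x=w_1\si_{x,1}+w_2\si_{x,2},\qquad w_1,w_2\ge0,\quad w_1^2+w_2^2=1.
\]
We set $u=w_1^4+w_2^4\in[\frac12,1]$. The choice $w=(1,0)$ is the usual Ising model.

\begin{defin}
Let $p,q$ be symmetric stochastic matrices on $\Z$, invariant under $x\mapsto x+2$ and
$x\mapsto1-x$, with $p(x,x)=0$, $q(x,y)=0$ for $|x-y|>1$, and
\begin{equation}\label{H1}
\frac{\one_{2\le|x-y|\le r/A}}{Ar}\le p(x,y)\le\frac Ar\one_{|x-y|\le Ar},\qquad
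\Big|\sum_yp(x,y)(y-x)\Big|\le A.
\end{equation}
Let $|\beta-1|\le A\de^2$, $\de^2/A\le\eps\le A\de^2$, $0<H\le A\de^3$ and
\[
K(x,y)=\beta p(x_1,y_1)\one_{x_2=y_2}+\eps q(x_1,y_1)\one_{|x_2-y_2|=1}.
\]
The system with Gibbs weight $\exp\sum_{x\in\T}\{\frac12S_x(KS)_x+HS_x\}$ is called
\emph{admissible}.
\end{defin}

The symmetries of such a system act transitively on $\T$. In Sections \ref{s2} and \ref{s3}
the constants $c,C$, and the smallness required of $\de$, depend only on $A$. We let $p$
and $q$ act on the first coordinate, and write
\[
P_x=(pS)_x,\qquad h_x=(KS)_x+H,\qquad m=\av{S_0}.
\]
For a function $F$ of the spins and of $H$ we use the notation
\[
[F]=\frac d{dH}\av F
\]
for the \emph{total} derivative. The GHS inequality says that $m$ is concave in $H\ge0$, so
\begin{equation}\label{GHS}
0\le H\partial_Hm\le m,\qquad 0\le[HS_x]\le2m .
\end{equation}
For this and for the Griffiths inequalities see \cite{E}. All errors will be measured in
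units of
\begin{equation}\label{Lambda}
\La=[S_0P_0]+\de^{-2}m=2\partial_\beta m+\de^{-2}m .
\end{equation}

\begin{prop}\label{gauss}
Let $Y_1,\dots,Y_{2k}$ be linear combinations of the spins and of $H$, with nonnegative
coefficients. Then, with $\pi$ running over the pairings of $\{1,\dots,2k\}$,
\begin{align}
0\le\av{Y_1\cdots Y_{2k}}&\le\sum_\pi\prod_{\{i,j\}\in\pi}\av{Y_iY_j},\label{g1}\\
0\le[Y_1\cdots Y_{2k}]&\le2^k\sum_\pi\sum_{\{i,j\}\in\pi}[Y_iY_j]
\prod_{\{i',j'\}\in\pi\setminus\{\{i,j\}\}}\av{Y_{i'}Y_{j'}}.\label{g2}
\end{align}
\end{prop}

\begin{proof}
The lower bounds are Griffiths' inequalities. Add a ghost spin $\si_g$ and replace $H$ by
$H\si_g$. This gives a pair ferromagnet in zero field, and does not change the expectations
above. Let $v_1,\dots,v_{2k}$ be vertices, possibly repeated or equal to $g$, and write
$\si_V=\prod_{j\in V}\si_{v_j}$ for $V\subset I=\{1,\dots,2k\}$. Newman's inequality
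\cite{N} states that in any such ferromagnet, for any vertex $v$ and $|V|$ odd,
\begin{equation}\label{newman}
\av{\si_v\si_V}\le\sum_{j\in V}\av{\si_v\si_{v_j}}\av{\si_{V\setminus j}}.
\end{equation}
By iteration and multilinearity it gives \eqref{g1}.

For \eqref{g2} we use random currents \cite{A}. Fix a vertex $a\ne g$. For disjoint
$U,V\subset I$ of odd cardinality, consider the pairs of currents $(n_1,n_2)$ such that
$n_1$ has the sources of $\si_a\si_g\si_U\si_V$ and $n_2$ has no sources. Let $N(U,V)$ be
the total weight, divided by the squared weight of all sourceless currents, of those pairs
for which the cluster of $a$ in $n_1+n_2$ contains all $v_i$, $i\in U$, and avoids $g$ and
all $v_j$, $j\in V$. By the switching lemma, the covariance $\av{\si_a\si_g;\si_I}$ is the
normalized weight of the pairs in which $a$ is not connected to $g$. Each cluster contains
an even number of sources, so
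\begin{equation}\label{cov}
\av{\si_a\si_g;\si_I}=\sum_{U\sqcup V=I,\ |U|\ {\rm odd}}N(U,V).
\end{equation}

Fix the cluster $\mathcal C$ of $a$. The sum over the currents outside $\mathcal C$ depends
on $V$ only through the factor $\av{\si_g\si_V}_{\mathcal C^c}$, a correlation of the system
with $\mathcal C$ removed. Apply \eqref{newman} to it, and use
$\av{\si_{V\setminus j}}_{\mathcal C^c}\le\av{\si_{V\setminus j}}$. Summing over
$\mathcal C$,
\[
N(U,V)\le\sum_{j\in V}N(U,\{j\})\av{\si_{V\setminus j}}.
\]
In the pairs counted by $N(U,\{j\})$ the cluster of $g$ contains $v_j$, by parity, and it
avoids $a$ and the $v_i$, $i\in U$. The same argument with $a$ and $g$ exchanged gives
\[
N(U,\{j\})\le\sum_{i\in U}N(\{i\},\{j\})\av{\si_{U\setminus i}}.
\]
By \eqref{cov}, $N(\{i\},\{j\})+N(\{j\},\{i\})=\av{\si_a\si_g;\si_{v_i}\si_{v_j}}$. Bound
$\av{\si_{U\setminus i}}$ and $\av{\si_{V\setminus j}}$ by \eqref{g1}. For given $(i,j)$,
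each pairing of $I\setminus\{i,j\}$ then occurs $2^{k-1}$ times. Summing over $a=(x,\alpha)$
with weights $w_\alpha$ proves \eqref{g2} for the part of $[\,\cdot\,]$ in which the
derivative acts on the measure. The other part replaces a factor $H\si_g$ by $\si_g$, and
for it the bound follows from \eqref{g1}.
\end{proof}

{\bf The DLR identities.}
We write $F=\cO(G)$ if both $CG+F$ and $CG-F$ can be expressed as convergent series in the
spins and $H$ with nonnegative coefficients. This relation respects sums and products. By
Griffiths' inequalities it implies $|\av F|\le C\av G$ and $|[F]|\le C[G]$.

For $v=(x,\alpha)$ and $y=w_\alpha h_x$ define
\[
Q_v=(1-y^2/2)(\si_v\cosh y-\sinh y),\qquad Q_x=\sum_\alpha w_\alpha Q_{(x,\alpha)}.
\]
Given the other spins, $\si_v$ has mean $\tanh y$ and so $Q_v$ has mean zero. Write
$F=F_0+\si_v\partial_vF$, with $F_0$ and $\partial_vF$ independent of $\si_v$. Then for all
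$H$
\begin{equation}\label{DLR}
\av{Q_vF}=\av{\si_vQ_v\,\partial_vF},\qquad\text{hence}\qquad
[Q_vF]=[\si_vQ_v\,\partial_vF].
\end{equation}
We use $Q_v$ instead of $\si_v-\tanh y$ because it is an entire function of $y$. Put
$E_{x,k}=(S_x+h_x)h_x^{k-1}\cosh2h_x$. A comparison of Taylor coefficients gives
\begin{equation}\label{taylor}
\begin{aligned}
Q_v&=\si_v-y+\tfrac13y^3+\cO(E_{x,5}),\qquad& Q_v&=\si_v-y+\cO(E_{x,3}),\\
Q_x&=S_x-h_x+\tfrac u3h_x^3+\cO(E_{x,5}),& Q_x&=S_x-h_x+\cO(E_{x,3}),\\
\si_vQ_v&=1-\si_vy+\cO(E_{x,4}),&\si_vQ_v&=1+\cO(E_{x,2}).
\end{aligned}
\end{equation}

\section{A priori bounds}\label{s3}

\begin{prop}\label{moment}
In an admissible system $m\le C\de$, $H\le C\de^2m$, and for all $x,y$
\[
\av{h_xh_y}\le C\de^2,\qquad\av{h_xS_y}\le C\de^2,\qquad
\av{S_xS_y}\le C\de^2+2\cdot\one_{x=y}.
\]
\end{prop}

\begin{proof}
Let $\nu=\av{h_0^2}$. Then
$\av{S_0h_0}=\sum_\alpha w_\alpha\av{h_0\tanh w_\alpha h_0}\le\nu$. Take
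$Y=\sum_{x\in\T}f(x)S_x$ with $f\ge0$. By \eqref{DLR}, $\av{Q_0Y}\le Cf(0)$. By Griffiths'
inequality $\av{h_0^3Y}\ge\nu\av{h_0Y}$, and by \eqref{g1}
$\av{E_{0,5}Y}\le C\nu^2\av{(S_0+h_0)Y}$. Since $u\ge\frac12$, \eqref{taylor} shows that
there is an absolute constant $\nu_0>0$ such that
\begin{equation}\label{sub}
\av{S_0Y}\le(1-\nu/7)\av{h_0Y}+Cf(0)\qquad\text{if }\nu\le\nu_0.
\end{equation}

Let $\bar K=K/(\beta+2\eps)$, a stochastic matrix on $\T$, and
$a_k=\av{S_0(\bar K^kS)_0}$. Suppose $7(3A+1)\de^2\le\nu\le\nu_0$. Then \eqref{sub} gives
\[
a_k\le(1-\de^2)a_{k+1}+Hm+C\bar K^k(0,0).
\]
The $a_k$ are bounded, so by iteration, with $f=\bar K(\cdot,0)$,
\[
a_2\le\de^{-2}Hm+C\big(f,(1-(1-\de^2)\bar K)^{-1}f\big).
\]
By \eqref{H1} the quadratic form of $1-\bar K$ dominates that of $c(1-p_0)$, where $p_0$
is the uniform horizontal kernel on $2\le|x_1|\le r/A$. Also
$1-\hat p_0(k)\ge c\min(1,r^2k^2)$ for $|k|\le\pi$. The scalar product is therefore at most
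\[
C\|f\|_2^2+\frac Cn\sum_{k\in\frac{2\pi}n\Z}\frac1{\de^2+r^2k^2}
\le C\Big(\de^3+\frac1{n\de^2}+\frac1{r\de}\Big)\le C\de^2.
\]
As $m^2\le a_2$, we get $a_2\le C\de^2$ and so $\nu\le C\de^2$. We have shown that $\nu$
avoids an interval $(C\de^2,\nu_0]$. The argument also applies with $K$ replaced by $sK$,
$0\le s\le1$. Since $\nu$ is continuous in $s$ and equals $H^2$ at $s=0$, we conclude that
$\nu\le C\de^2$.

This bounds $m$ and $\av{h_xh_y}$. Next use \eqref{sub} at the site $y$, first with
$Y=(KS)_x$ and then with $Y=S_x$, $x\ne y$. As $K(x,y)\le C\de^2$, this gives the other two
displayed bounds. Finally $\av{Q_0H}=0$, together with \eqref{taylor} and \eqref{g1}, gives
$|m-\av{h_0}|\le C\de^2(m+\av{h_0})$. Since $\av{h_0}=(\beta+2\eps)m+H$, it follows that
$H\le C\de^2m$.
\end{proof}

The next proposition is the Harnack inequality mentioned in the introduction.

\begin{prop}\label{harnack}
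There is $C_0$ such that, with $\omega(x)=\exp\{C_0(\de^4|x_1|+|x_2|)\}$, the function
$\ell(x)=[S_0S_x]$ satisfies
\begin{equation}\label{har}
0\le\ell(x)\le C\La\,\omega(x),\qquad
|\ell(x)-p\ell(x)|\le C\La\,\omega(x)(\de^2+\one_{x=0}).
\end{equation}
\end{prop}

\begin{proof}
We first prove this with $\La_1=[h_0^2]+[h_0S_0]+\de^{-2}m$ in place of $\La$. By
Propositions \ref{gauss} and \ref{moment},
\[
[E_{x,3}S_0]\le C\de^2\big(\ell(x)+[h_xS_0]\big)+C(\de^2+\one_{x=0})\La_1,\qquad
[E_{0,2}]\le C\La_1.
\]
The series coming from $\cosh2h_x$ converge, because the factors $1/(2j)!$ beat the number
of pairings. By \eqref{DLR} and \eqref{taylor}, $|[Q_xS_0]|\le C\La_1\one_{x=0}$. By
\eqref{GHS}, $|[h_xS_0]-K\ell(x)|\le2\de^2\La_1$. Hence
\begin{equation}\label{eq}
|\ell(x)-K\ell(x)|\le C\de^2(\ell(x)+\La_1)+C_1\La_1\one_{x=0}.
\end{equation}
Let $F=\ell+\La_1(1+C_1\one_{x=0})$ and $F_j=F(\cdot,j)$. Since $K(x,0)\le C\de^2$,
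\begin{equation}\label{super}
pF_j+c\de^2qF_{j\pm1}\le(1+C_2\de^2)F_j\qquad\text{on }\Z.
\end{equation}

\emph{Along a layer.} We claim that
\begin{equation}\label{along}
pF_j(y)\le Ce^{C\de^4|x-y|}F_j(x),\qquad x,y\in\Z.
\end{equation}
Say $x\le y$. Let $X_k$ be the Markov chain with matrix $p$ started at $x$, let $\tau$ be
the first time when $X_k\ge y$, and put $\vartheta=(1+C_2\de^2)^{-1}$. A step has mean
$O(1)$ and second moment at least $cr^2$. So $\vartheta^ke^{\la X_k}$ is a submartingale if
$\la$ is a large enough multiple of $\de^4$. Up to time $\tau$ it is bounded by
$\vartheta^ke^{\la(y+Ar)}$, and optional stopping gives
$\mathbb E\vartheta^\tau\ge e^{-\la(y-x+Ar)}$.

By \eqref{H1} there is $k_0=k_0(A)$ with $p^{k_0}(z,z')\ge c/r$ for $|z-z'|\le2Ar$. Thus
$F_j(z)\ge\vartheta^{k_0}p^{k_0}F_j(z)\ge c\,pF_j(y)$ whenever $|z-y|\le Ar$. By
\eqref{super}, $\vartheta^kF_j(X_k)$ is a positive supermartingale. Therefore
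$F_j(x)\ge c\,pF_j(y)\,\mathbb E\vartheta^\tau$, which is \eqref{along}.

\emph{Across layers.} Let $f_j$ be the minimum of $F_j$ on $|x|\le\de^{-4}$. Then
$f_0\le pF_0(0)\le C\La_1$. Let $\varphi(x)=\varphi_0(\de^4x)$, where $\varphi_0\ge0$ is a
fixed smooth bump supported in $[-\frac12,\frac12]$. By \eqref{H1},
$|\varphi-p\varphi|\le C\de^2$. Summing \eqref{super} against $\varphi$ and using
\eqref{along},
\[
c\de^{-2}f_{j\pm1}\le C\de^2\sum_{|x|\le\frac34\de^{-4}}F_j(x)
\le C\de^2\sum_{|y|\le\de^{-4}}pF_j(y)\le C\de^{-2}f_j.
\]
So $f_j\le C^{|j|+1}\La_1$, and \eqref{along} gives $p\ell\le C\La_1\omega$ for a suitable
$C_0$. By \eqref{eq}, $\ell\le2K\ell+C\La_1$. The finite number $s=\sup\ell/\omega$ thus
satisfies $s\le C\La_1+C\de^2s$. This and \eqref{eq} prove \eqref{har} with $\La_1$.

It remains to compare $\La_1$ with $\La$. We now know that
$[h_0S_0]=[S_0P_0]+O(\de^2\La_1)$. From $[Q_0h_0]=0$ we get
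$[h_0^2]=[h_0S_0]+O(\de^2\La_1)$. Hence $\La_1\le C\La$.
\end{proof}

The last lines also show that
\begin{equation}\label{hh}
[h_0^2]=[S_0P_0]+O(\de^2\La).
\end{equation}

\begin{cor}[Power counting]\label{power}
Let $x\in\Z^2$, $k\le3$ and $Y_j=\sum_{y\in\Z^2}f_j(y)S_y+c_j\de^{-2}H$ for $j\le2k$.
Suppose that $|c_j|+\sum_y|f_j(y)|\omega(y-y_j)\le C$ with $y_j\in\{0,x\}$. If $k>1$,
suppose also that $\sum_{y,y'}|f_i(y)f_j(y')|\one_{y=y'}\le C\de^2$ for $i\ne j$. Then
\[
|[Y_1\cdots Y_{2k}]|\le C'\de^{2k-2}\La\,\omega(x).
\]
The same holds with an extra factor $\cosh2h_x$ in the bracket.
\end{cor}

\begin{proof}
Replace the coefficients by their moduli and apply \eqref{g2}. Each $[Y_iY_j]$ is at most
$C\La\omega(x)$, by \eqref{har}, \eqref{GHS} and $H\le C\de^2m$. When $k>1$ each
$\av{Y_iY_j}$ is at most $C\de^2$, by Proposition \ref{moment}. For the last claim expand
the $\cosh$ and note that $\av{h_xY_j}\le C\de^2$.
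\end{proof}

\section{Changing the kernel}\label{s4}

Let $p$ be an even probability on $\Z$ with $p(0)=0$, variance $R^2$ and Fourier transform
$\hat p$. Define
\begin{equation}\label{I}
I(p)=\frac1{2\pi}\int_{-\pi}^{\pi}\Big(\frac{\hat p(k)^2}{1-\hat p(k)}
-\frac1{R^2(1-\cos k)}\Big)dk.
\end{equation}
Since $\int\hat p=0$, the numerator $\hat p^2$ may be replaced by $\hat p$. We call $p$ a
\emph{Kac kernel} with profile $J$ and scale $\ga$ if $p(y-x)$ satisfies \eqref{H1} with
$r=\ga^{-1}$ and $\sum_x|p(x)-\ga J(\ga x)|\le A\ga$. For a suitable $A$, $J_\ga$ is such a
kernel. The following lemma is proved in Appendix \ref{aA}.

\begin{lem}\label{fourier}
Let $p(y-x)$ satisfy \eqref{H1}.

(i) $|I(p)|\le C/r$.

(ii) If $f$ is even, $\sum f=0$ and $|f(x)|\le Cr^{-1}e^{-c|x|/r}$, then $f=\psi-p*\psi$
for an even $\psi$ which obeys a bound of the same form.

(iii) If $p$ is a Kac kernel, then $\ga^2R^2=D+O(\ga)$ and $I(p)=\theta_J\ga+O(\ga^{3/2})$.
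\end{lem}

\begin{defin}
Given $p$ and $w$, put $\de=(u/R)^{1/3}$, $\xi=R/\de$ and $a=\de/\sqrt u$. The \emph{tuned
system} $(p,w)$ with parameters $(b,\ka,\eta)$ has $p(x,y)=p(y-x)$, $q$ equal to the
identity, and
\begin{equation}\label{tuned}
\beta=1+b\de^2+uI(p),\qquad\eps=\ka\de^2,\qquad H=\eta a\de^2=\eta/(a\xi).
\end{equation}
Its \emph{length} is $\xi$ and its \emph{reduced magnetization} is $\bar m=m/a$.
\end{defin}

From now on $\eta\in(0,1]$ and $(b,\ka)$ stays in a compact subset of
$\R\times(0,\infty)$, which we enlarge slightly when needed. Constants may depend on this
set and on the profiles. Two functions $f,g$ of $(b,\ka,\eta)$ are called \emph{$s$-close}
if
\[
f(b,\ka,\eta)\le e^sg(b+s,\ka,\eta)\quad\text{and}\quad
g(b,\ka,\eta)\le e^sf(b+s,\ka,\eta).
\]
Under composition the values of $s$ add up. If
\begin{equation}\label{flow}
|\partial_tf_t|\le s(\partial_bf_t+f_t),\qquad0\le t\le1,
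\end{equation}
then $e^{\pm st}f_t(b\pm st,\ka,\eta)$ are monotone in $t$, and $f_0$, $f_1$ are $s$-close.
Let $w^0=(1,0)$ and $w^1=(1,1)/\sqrt2$.

\begin{prop}\label{kernel}
Let $p^0,p^1$ be Kac kernels, possibly with different profiles, such that the tuned systems
$(p^0,w^0)$ and $(p^1,w^1)$ have the same length $\xi$. If $\xi$ is large and $n\ge2\xi$,
their reduced magnetizations on $\Z_n\times\Z_L$ are $C\xi^{-1/2}$-close.
\end{prop}

\begin{proof}
Take $w=(\cos\frac{\pi t}4,\sin\frac{\pi t}4)$. Since $\xi^3=R^4/u$, there is a unique convex
combination $p$ of $p^0$ and $p^1$ for which $(p,w)$ has length $\xi$. These systems are
admissible with a common constant, and $\de^{-4}=\xi/u$. Let a dot denote $\partial_t$ at
fixed $(b,\ka,\eta)$, and let $\zeta=\dot R/R$. Then $|\zeta|\le C$, $|\dot p|\le C/r$ and
\[
\dot\de=\zeta\de,\qquad\dot u=4\zeta u,\qquad\dot\eps=2\zeta\eps,\qquad\dot H=\zeta H.
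\]
Lemma \ref{fourier}(ii) provides $\psi$ and then $\psi_2$ with
\begin{equation}\label{psi}
\psi-p*\psi=-\dot p,\qquad\psi_2-p*\psi_2=\psi-2\zeta p.
\end{equation}
The second application is allowed because $\hat\psi=\partial_t\log(1-\hat p)$, so that
$\sum\psi=2\zeta$. Both $|\psi|\omega$ and $|\psi_2|\omega$ have bounded sums. Periodization
changes $\psi(0)$ and $(p*\psi_2)(0)$ by $O(e^{-c/\de})$, which is negligible below. We have
\[
\hat\psi_2=-(\partial_t+2\zeta)\frac{\hat p}{1-\hat p},\qquad(\partial_t+2\zeta)R^{-2}=0,
\]
so $\psi_2(0)=-(\dot I+2\zeta I)$. The term $uI(p)$ in \eqref{tuned} was chosen to give
\begin{equation}\label{counter}
\dot\beta-2\zeta(\beta-1)+u\psi_2(0)=0.
\end{equation}

In the rest of the proof $x$ runs over the layer $0$. Put
\[
\Psi=\sum_x\psi(x)S_x,\qquad W_x=\de^{-2}(h_x-P_x).
\]
Let $\Pi=|\T|^{-1}\log Z$ be the pressure. By translation invariance $\dot\Pi=\av X$, where
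\begin{equation}\label{X}
X=\tfrac12\big(\dot\beta-2\zeta(\beta-1)\big)S_0P_0+\zeta\de^2W_0S_0
-\tfrac\beta2(S_0-P_0)\Psi+\sum_\alpha\dot w_\alpha\si_{0,\alpha}h_0.
\end{equation}
The first two terms account for $\dot\beta$, $\dot\eps$ and $\dot H$, and the third for
$\dot p$. As $\bar m=\xi\partial_\eta\Pi$, we have $\partial_t\bar m=[X]/a$.

Write $F\approx G$ if $|[F-G]|\le C\de^4\La$. By \eqref{Lambda},
$\de^4\La/a=\de^2(2\partial_b\bar m+\bar m)$. In view of \eqref{flow} it is enough to prove
that $X\approx0$. We use Corollary \ref{power} throughout. Its overlap condition holds
because the spins have coefficients $O(\de^2)$ in $h_x$, $P_x$ and $\Psi$, while those of
layer $0$ have coefficients $O(\de^3)$ in $W_0$.

\emph{The last term.} For $v=(0,\alpha)$, the identity $[Q_vh_0]=0$ gives
\begin{equation}\label{sh}
\si_vh_0\approx w_\alpha h_0^2-\tfrac13w_\alpha^3h_0^4.
\end{equation}
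Since $\sum w_\alpha\dot w_\alpha=0$ and $\sum w_\alpha^3\dot w_\alpha=\zeta u$,
\begin{equation}\label{last}
\sum_\alpha\dot w_\alpha\si_{0,\alpha}h_0\approx-\tfrac13\zeta uh_0^4.
\end{equation}

\emph{First use of the DLR identity.} By \eqref{taylor} and \eqref{sh},
$[\si_vQ_v]=-w_\alpha^2[h_0^2]+O(\de^2\La)$. As $\psi(0)=O(\de^3)$, \eqref{DLR} gives
$Q_0\Psi\approx-u\psi(0)h_0^2$. Also
$S_0-P_0=Q_0+\de^2W_0-\frac u3h_0^3+\cO(E_{0,5})$. Therefore
\begin{equation}\label{first}
(S_0-P_0)\Psi\approx\de^2W_0\Psi-\tfrac u3h_0^3\Psi-u\psi(0)h_0^2.
\end{equation}

\emph{Second use of the DLR identity.} We claim that
\begin{align}
[W_0(S_x-P_x)]&=O(\de^2\La\omega(x)),\label{B1}\\
[h_0^3(S_x-P_x)]&=3p(x)[h_0^2]+O(\de^4\La\omega(x)),\label{B2}
\end{align}
with $p$ periodized. Write $S_x-P_x=Q_x+\de^2W_x+\cO(E_{x,3})$. In both formulas the last two
terms contribute only to the error. By \eqref{DLR}, $[W_0Q_x]=O(\de^3\La)$, which proves
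\eqref{B1}. For $v=(x,\alpha)$ and $k=w_\alpha\beta p(x)=O(\de^3)$ we have
\[
\partial_vh_0^3=3k(h_0-k\si_v)^2+k^3=3kh_0^2-6k^2\si_vh_0+4k^3.
\]
The first expression is $\cO(\de^3h_0^2)$. So replacing $\si_vQ_v=1+\cO(E_{x,2})$ by $1$ in
\eqref{DLR} costs $O(\de^5\La\omega(x))$. The second expression then gives \eqref{B2}.

By \eqref{psi}, $\Psi=2\zeta P_0+\sum_x\psi_2(x)(S_x-P_x)$. From \eqref{B1} and \eqref{B2}
we get
\[
\de^2W_0\Psi\approx2\zeta\de^2W_0P_0\approx2\zeta\de^2W_0S_0,\qquad
h_0^3\Psi\approx2\zeta h_0^4+3(p*\psi_2)(0)h_0^2,
\]
where we also used $h_0^3P_0=h_0^4-\de^2h_0^3W_0\approx h_0^4$. Since $p(0)=0$, \eqref{psi}
gives $\psi(0)+(p*\psi_2)(0)=\psi_2(0)$. By \eqref{hh}, \eqref{first} becomes
\[
(S_0-P_0)\Psi\approx2\zeta\de^2W_0S_0-\tfrac23\zeta uh_0^4-u\psi_2(0)S_0P_0.
\]
The bracket of the right side is $O(\de^2\La)$, so the factor $\beta$ multiplying this term
in \eqref{X} can be replaced by $1$. Insert this and \eqref{last} in \eqref{X}. The terms
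$W_0S_0$ and $h_0^4$ cancel, and the coefficient of $S_0P_0$ vanishes by \eqref{counter}.
\end{proof}

\section{Changing the lattice}\label{s5}

Let $p_\ga$ be the kernel $J_\ga$ for the triangular profile $J_*(s)=(1-|s|)_+$. We drop the
index $\ga$ when possible. Define an even probability $p'=p'_\ga$ by $p'(0)=0$ and
\begin{equation}\label{pp}
2p'(k)=p(2k-1)+2p(2k)+p(2k+1)+p(1)\one_{k=1},\qquad k\ge1.
\end{equation}
This is a Kac kernel with profile $J_*$ and scale $2\ga$, and $4R'^2=R^2+O(1)$. Let unprimed
quantities refer to the tuned system $(p,w^0)$, and primed ones to $(p',w^1)$. By Lemma
\ref{fourier}(iii), $\frac12I(p')-I(p)=O(\ga^{3/2})$. Hence
\begin{equation}\label{match}
\de'=\de(1+O(\de^6)),\qquad\xi=2\xi'(1+O(\de^6)),\qquad\beta'-\beta=O(\de^4).
\end{equation}

\begin{prop}\label{lattice}
For $\ga$ small and $n\ge\xi$, the reduced magnetizations of $(p',w^1)$ on $\Z_n\times\Z_L$
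and of $(p,w^0)$ on $\Z_{2n}\times\Z_L$ are $C\xi^{-1/2}$-close.
\end{prop}

\begin{proof}
Move the two spins at the site $(k,i)$ of the primed system to $(2k,i)$ and $(2k+1,i)$. The
result is an admissible system on $\Z_{2n}\times\Z_L$ with weights $w^0$, couplings
$\beta',\eps'$, field $\eta\de'^3$ and matrices
\[
\tilde p(x,y)=\tfrac12p'(\lfloor y/2\rfloor-\lfloor x/2\rfloor),\qquad
\tilde q(x,y)=\tfrac12\one_{\lfloor x/2\rfloor=\lfloor y/2\rfloor}.
\]
Its magnetization is $\de'\bar m'$. Interpolate linearly in each of $p,q,\beta,\eps,H$ from
the unprimed system to this one. The intermediate systems are admissible, and
\begin{equation}\label{smooth}
\sum_z|p_t(y,z)-\ga J_*(\ga(z-y))|\le C\de^3\qquad\text{for all }y.
\end{equation}
By \eqref{flow} and \eqref{match} it suffices to show that
\[
\partial_tm=\tfrac12\sum_y\dot K(0,y)\ell(y)+\dot H\partial_Hm=O(\de^4\La).
\]
The contributions of $\dot\beta,\dot\eps,\dot H$ have this size, by \eqref{match},
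\eqref{har} and \eqref{GHS}.

By \eqref{har} and \eqref{smooth},
\begin{equation}\label{grad}
|\ell(y+1,j)-\ell(y,j)|\le C\de^2\La
\end{equation}
for $|y|\le Cr$ and $|j|\le1$, provided that neither site is the origin. As
$\dot q(0,\cdot)=\frac12(\one_{\{1\}}-\one_{\{0\}})$ and $\eps=O(\de^2)$, the contribution of
$\dot q$ is $O(\de^4\La)$.

We are left with $\sum_y\dot p(0,y)\ell(y,0)$, where $\dot p(0,0)=0$ and
$\sum_y|\dot p(0,y)|\le C\de^3$. Replace $\ell(1,0)$ by $\ell(2,0)$, and $\ell(2k+1,0)$ by
$\ell(2k,0)$ for $k\ne0$. By \eqref{grad} the error is $O(\de^5\La)$. Invariance under even
translations gives $\ell(-2k,0)=\ell(2k,0)$. The total coefficient of this number, for
$k\ge1$, is the difference of the two sides of \eqref{pp}, which is zero.
\end{proof}

\section{Comparison with the oscillator chain}\label{s6}

By the Feynman--Kac formula, $M_{T,L}$ is the mean of $\phi_0(0)$ under the \emph{path
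measure}
\begin{equation}\label{path}
\frac1Z\exp\Big\{\sum_{i\in\Z_L}\int_0^T\Big(-\frac{\phi_i^4}{12}+\frac{b+1}2\phi_i^2
+\ka\phi_i\phi_{i+1}+\eta\phi_i\Big)dt\Big\}\prod_iG(d\phi_i).
\end{equation}
Here $G$ is the centered Gaussian measure on $T$-periodic paths with covariance
$(1-\frac12\partial_t^2)^{-1}$. In Appendix \ref{aB} we prove the following statement, for
which no rate and no uniformity in $T,L$ are needed.

\begin{prop}\label{limit}
Fix $T$, $L$, $b$, $\ka\ge0$ and $\eta\ge0$. Consider the tuned systems $(p_\ga,w^0)$ with
$\ga\to0$ and $n/\xi\to T$. For continuous $T$-periodic functions $f_i$, the joint moments
of the variables $\de^3\sum_xf_{x_2}(Tx_1/n)S_x$ converge to those of
$\sum_i\int f_i\phi_i\,dt$ under \eqref{path}. In particular $\bar m\to M_{T,L}$.
\end{prop}

\begin{thm}\label{compare}
For $\ga$ small there is $\tau>0$ such that, for all $L\ge4$ and all large even $n$, the
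reduced magnetization of $(J_\ga,w^0)$ on $\Z_n\times\Z_L$ is $C\ga^{2/3}$-close to
$M_{\tau n,L}$.
\end{thm}

\begin{proof}
Let $\xi_0\asymp\ga^{-4/3}$ be the length of $(J_\ga,w^0)$. Given $\xi_{k-1}$, choose
$\ga_k$ so that $(p'_{\ga_k},w^1)$ has length $\xi_{k-1}$. This is possible because the
variance of $p'_\ga$ is continuous in $\ga$ and diverges as $\ga\to0$. Let $\xi_k$ be the
length of $(p_{\ga_k},w^0)$. By \eqref{match}, $\xi_k=2\xi_{k-1}(1+O(\xi_k^{-3/2}))$, so
$\tau=\lim2^k/\xi_k$ exists and is positive.

Let $\bar m_k$ be the reduced magnetization of $(p_{\ga_k},w^0)$ on
$\Z_{2^kn}\times\Z_L$, and $\bar m_0$ that of the original system. By Propositions
\ref{kernel} and \ref{lattice}, $\bar m_{k-1}$ and $\bar m_k$ are
$C\xi_{k-1}^{-1/2}$-close. The constant does not depend on $k$, since only the profiles $J$
and $J_*$ occur. Summing the geometric series, $\bar m_0$ and $\bar m_k$ are
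$C\xi_0^{-1/2}$-close for all $k$. Finally $\bar m_k\to M_{\tau n,L}$ by Proposition
\ref{limit}.
\end{proof}

\section{The critical curve of the chain}\label{s7}

In this section $\av\cdot$ refers to \eqref{path} and $[F]=\partial_\eta\av F$. Proposition
\ref{limit} transfers to \eqref{path} the inequalities of Griffiths, GHS and Lebowitz,
Proposition \ref{gauss}, and the bound $\av{\phi_i(s)\phi_j(t)}\le C$ for $T\ge2$, which
comes from Proposition \ref{moment}. They hold first for smeared fields, and then at points
by continuity. In particular $M$ is nondecreasing in $b$ and $\ka$.

We also need Ginibre's inequality \cite{G}. For real spins with even single site measures,
ferromagnetic pair couplings and a nonnegative field, it says that products of odd
nondecreasing functions of single spins have nonnegative means and covariances. It extends
to \eqref{path} by discretizing time.

\begin{prop}\label{slopes}
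Uniformly in $T\ge2$, $L\ge4$ and $\eta\in(0,1]$, the function $f=M_{T,L}$ satisfies
$\partial_\ka f\le C(\partial_bf+f)$ and $\partial_bf\le C(\partial_\ka f+f)$.
\end{prop}

\begin{proof}
In a tuned system $\partial_\eps m=\ell(0,1)\le C\La$. This is the first inequality for
$\bar m$, and its integrated form passes to the limit in Proposition \ref{limit}.

For the second, let $\ell_j(t)=[\phi_0(0)\phi_j(t)]\ge0$, which is even in $t$ and in $j$.
Put $\la=\ell_0(0)=2\partial_bf$ and note that $\ell_1(0)=\partial_\ka f$. We may suppose
$\ell_1(0)+f\le\la$, since otherwise there is nothing to prove. Gaussian integration by parts
gives an equation for $\av{\phi_0(0)\phi_j(t)}$ whose Dirac term does not depend on $\eta$.
Its derivative in $\eta$ is
\begin{equation}\label{ode}
\tfrac12\ell_j''=\tfrac13[\phi_0(0)\phi_j(t)^3]-b\ell_j-\ka(\ell_{j+1}+\ell_{j-1})
-\partial_\eta(\eta f).
\end{equation}
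Thus $\ell_j\in C^2$ and $\ell_j'(0)=0$. We have $0\le\partial_\eta(\eta f)\le2f$, and by
\eqref{g2}
\[
0\le[\phi_0(0)\phi_j(t)^k]\le C(\ell_j(t)+\la),\qquad k=3,5.
\]
So $\ell_j''\le C(\ell_j+\la)$, which gives $\ell_0,\ell_1\le C\la$ on $[0,1]$. Then
$\ell_0''\ge-C\la$ there, and $\ell_0\ge\la/2$ on an interval $[0,t_0]$ with $t_0\ge c$.

For every $\rho>0$ the polynomial $s/\rho-s^3+\rho s^5$ is odd and increasing. By Ginibre's
inequality, $[\phi_0(0)\phi_1(t)^3]\le\ell_1(t)/\rho+C\rho\la$ on $[0,1]$. Choose $\rho$ so
small that the last term is dominated by $\ka\ell_0$ in \eqref{ode} with $j=1$. Then
$\ell_1''\le C_1^2(\ell_1-c\la)$ on $[0,t_0]$, and so
\[
0\le\ell_1(t_0)\le\ell_1(0)\cosh C_1t_0-c\la(\cosh C_1t_0-1).
\]
Hence $\la\le C\ell_1(0)$.
\end{proof}

\begin{prop}\label{phases}
Let $\mu=b+2\ka$.

(i) $M(b,\ka)=0$ if $\mu<0$, and also if $\ka$ is small enough, depending on $b$.

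(ii) There is $C_*$ such that $M(b,\ka)>0$ if $0<\ka\le\mu$ and $\ka\sqrt\mu\ge C_*$.
\end{prop}

\begin{proof}
Integration by parts gives $\mu M_{T,L}+\eta=\frac13\av{\phi_0(0)^3}\ge0$, which settles the
case $\mu<0$. For small $\ka$ we use the usual mean field bound; see \cite{BPSS} for a bound
of this type for Ising layers. Let $\chi=\partial_\eta M_{T,L}$ at $\eta=0$. By GHS,
$M_{T,L}\le\eta\chi$. The fourth cumulants at $\eta=0$ are nonpositive \cite{L}, so
$\partial_\ka\chi\le2\chi^2$. At $\ka=0$, $\chi$ has a finite limit $\chi_1(b)$ as
$T\to\infty$, because a single oscillator has an even ground state and a spectral gap. Hence
$M=0$ when $2\ka\chi_1(b)<1$. Part (ii) is proved in Appendix \ref{aC}.
\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{s8}

Integrating the inequalities of Proposition \ref{slopes} and taking limits, we get for small
$s>0$
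\begin{equation}\label{trade}
M(b,\ka+s)\le e^{Cs}M(b+Cs,\ka),\qquad M(b+s,\ka)\le e^{Cs}M(b,\ka+Cs).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{fourier}(iii), the system in the statement is the tuned system $(J_\ga,w^0)$
with $\de=\de_\ga(1+O(\ga))$ and parameters $b+O(\ga^{5/6})$ and $\ka+O(\ga)$. In a field
$H>0$ the DLR measure is unique, and its magnetization decreases to $m_\ga$ as
$H\downarrow0$; see \cite{E}. So $m_\ga$ is obtained from the magnetization on the torus by
letting $n\to\infty$, $L\to\infty$ and then $\eta\downarrow0$. Take these limits in Theorem
\ref{compare}. By \eqref{trade} and monotonicity, the error $O(\ga)$ in $\ka$ can be replaced
by an error $O(\ga)$ in $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The function $\cK$ is nonincreasing. By Proposition \ref{phases} it is positive and finite,
tends to $\infty$ as $b\to-\infty$, and tends to $0$ as $b\to\infty$. By \eqref{trade},
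locally uniformly in $b$ and for small $s>0$,
\[
\cK(b+Cs)\le\cK(b)-s,\qquad\cK(b)\le\cK(b+s)+Cs.
\]
This proves the first assertion. Consequently $M(b,\ka)$ is positive for
$b>\mathcal B(\ka)$ and zero for $b<\mathcal B(\ka)$. By Theorem \ref{thm3},
$m_\ga(1+b\de_\ga^2+\theta_J\ga,\ka\de_\ga^2)$ is positive for
$b>\mathcal B(\ka)+C\de_\ga^2$ and zero for $b<\mathcal B(\ka)-C\de_\ga^2$. Since $m_\ga$ is
monotone and $\cK$ is locally Lipschitz, \eqref{bc} and \eqref{ec} follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Use \eqref{ec} with $b=-\theta_J\ga/\de_\ga^2$, which tends to $0$. We can write
$\cK(b)=\cK(0)-s_\ga b$, with $s_\ga$ between the bi-Lipschitz constants $c_1,c_2$ of $\cK$
on $[-1,1]$. These do not depend on $J$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{fourier}}\label{aA}

By \eqref{H1}, $R\asymp r$, $\int_{-\pi}^\pi\hat p^2\le C/r$ and
\begin{equation}\label{gap}
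1-\hat p(k)\ge c\min(1,r^2k^2),\qquad|k|\le\pi.
\end{equation}

(i) For $|k|\le1/r$ the integrand in \eqref{I} is bounded, by Taylor's formula. Elsewhere its
modulus is at most $C\hat p^2+C(rk)^{-2}$.

(ii) For complex $k$ with $|k|\le c_1/r$, Taylor's formula gives
$|1-\hat p(k)|\ge cr^2|k|^2$. On the strip $|{\rm Im}\,k|\le1/r$ we have $|\hat p'|\le Cr$.
With \eqref{gap} this shows that $|1-\hat p(k)|\ge c\min(1,r^2|k|^2)$ for
$|{\rm Re}\,k|\le\pi$ and $|{\rm Im}\,k|\le c_2/r$, if $c_2$ is small. Since $\hat f$ has a
double zero at $0$, the function
\[
\hat\psi=\frac{\hat f}{1-\hat p}=\hat f+\frac{\hat p\hat f}{1-\hat p}
\]
is analytic and periodic in that strip. On the lines ${\rm Im}\,k=\pm c_2/r$ we have
$|1-\hat p|\ge c$. By Cauchy--Schwarz and Parseval, the integral of $|\hat p\hat f|$ over a
period of these lines is at most $C/r$. Shifting the contour gives
$|\psi(x)-f(x)|\le Cr^{-1}e^{-c_2|x|/r}$.

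(iii) The claim on $R$ is a Riemann sum estimate. Put $\varphi(k)=\hat p(\ga k)$ and
$g(k)=(1-\varphi(k))/k^2$, so that $g(0)=\ga^2R^2/2$. Since $(1-\cos k)^{-1}-2k^{-2}$ is
bounded on $[-\pi,\pi]$,
\[
\frac{I(p)}\ga=\frac1{2\pi}\int_{|k|\le\pi/\ga}\frac1{k^2}
\Big(\frac{\varphi(k)^2}{g(k)}-\frac1{g(0)}\Big)dk+O(\ga).
\]
We compare this with \eqref{theta}, in which the range $|k|>\pi/\ga$ contributes $O(\ga)$. On
$[-1,1]$ the even functions $g$ and $(1-\hat J)/k^2$ are bounded below, and differ by
$O(\ga)$ in $C^2$. So the integrands differ by $O(\ga)$ there. On $1\le|k|\le\pi/\ga$ both
$1-\varphi$ and $1-\hat J$ are bounded below. By Cauchy--Schwarz the integrals over this
range differ by at most $C\ga+C\|\varphi-\hat J\|$, the norm being that of
$L^2(-\pi/\ga,\pi/\ga)$.

Let $J^\sharp$ be equal to $p(x)/\ga$ on the interval of length $\ga$ centered at $\ga x$.
Then $J^\sharp-J$ is bounded and has $L^1$ norm $O(\ga)$, so its $L^2$ norm is
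$O(\ga^{1/2})$. The transform of $J^\sharp$ is $\varphi(k)\sin(\ga k/2)/(\ga k/2)$, and
$k\hat J\in L^2$. It follows that $\|\varphi-\hat J\|\le C\ga^{1/2}$.\qed

\section{Proof of Proposition \ref{limit}}\label{aB}

Constants may now depend on all the fixed quantities. Let $Z(f)$ be the partition function
with field $H_x=\de^3f_{x_2}(Tx_1/n)$. We show that $Z(f)$, divided by a number independent
of $f$, converges to the normalization in \eqref{path} with $\eta$ replaced by $f_i(t)$. Then
the joint Laplace transforms converge everywhere, and so do the moments.

The function $J_*$ is positive definite, and hence so is the kernel
$\Gamma=\beta(p+c_\ga\ga\one_{\{0\}})$. Replacing $\beta p$ by $\Gamma$ multiplies $Z(f)$ by
a constant. Let $\varphi$ be a centered Gaussian field with independent layers of covariance
$\Gamma$. Then $Z(f)$ is proportional to
\[
\mathbb E\exp\Big\{\sum_x\log\cosh\varphi_x+\sum_{x_1}G_{x_1}\Big\}.
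\]
Here $e^{G_{x_1}}$ is the mean of $\exp\sum_i(\eps\si_i\si_{i+1}+H_{x_1,i}\si_i)$ for
independent spins with means $t_i=\tanh\varphi_{x_1,i}$. Expanding up to the second cumulant,
\[
G_{x_1}=\sum_i(\eps t_it_{i+1}+H_{x_1,i}t_i)+\tfrac12L\eps^2
+O\Big(\de^4\sum_it_i^2+\de^5\Big).
\]
Discard the constant $\frac12L\eps^2$, and move the factor
$\exp\{\frac\rho2\sum\varphi_x^2\}$, with $\rho=1-(b+1)\de^2$, into the Gaussian measure. The
new covariance has symbol $\hat\Gamma/(1-\rho\hat\Gamma)$, where
$1-\rho\hat\Gamma=(1+o(1))(\de^2+1-\hat p)$ uniformly in $k$.

Put $\phi_i^\ga(t)=\de^{-1}\varphi_{\lfloor nt/T\rfloor,i}$. The variance of its $j$-th
discrete Fourier mode tends to $T^{-1}(1+\frac12(2\pi j/T)^2)^{-1}$. By \eqref{gap} it is at
most $C/(1+j^2)$ for $|j|\le n/R$. The remaining modes have total variance at most
$C\de^{-2}\Gamma(0)=O(\de)$. Realize the modes with the same standard Gaussian variables for
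all $\ga$. Then $\sup_t\mathbb E|\phi^\ga_i(t)-\phi_i(t)|^2\to0$, where the $\phi_i$ are
independent with law $G$. The variables being Gaussian, the same holds for all higher
moments.

The remaining exponent therefore converges in probability to the one in \eqref{path}. The
contribution of a site to it is at most
\[
-c\min(\varphi_x^2,\varphi_x^4)+C\de^2\varphi_x^2+C\de^4\le C'\de^4,
\]
and there are $O(\de^{-4})$ sites. Dominated convergence concludes the proof.\qed

\section{Peierls bounds for the chain}\label{aC}

We prove Proposition \ref{phases}(ii) by the chessboard form of the Peierls argument
\cite{FL,FILS}. Constants are absolute. Let $\eta=0$ and $\phi_i=\mu^{-1/4}y_i$. Up to an
additive constant, $\mu^{-1/2}\mathcal H$ equals
\[
\sum_i\Big(-\partial_{y_i}^2+V(y_i)+\frac g2(y_i-y_{i+1})^2\Big),\qquad
V(y)=\frac{(y^2-v^2)^2}{4v^2}\ge\frac{(|y|-v)^2}4,
\]
with $g=\ka/\mu\le1$ and $v^2=3\mu^{3/2}$. By hypothesis $gv^2\ge3C_*$ is large. Consider the
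path measure of this operator, with $T\ge L$ even integers. It has density
$e^{-\mathcal U}/Z$ with respect to the Brownian loop measure, where $\mathcal U\ge0$ is the
time integral of the potential. A product of Gaussians of unit width centered at $v$ has
energy at most $CL$, so $Z\ge e^{-CTL}$.

A \emph{cell} is a set $[k,k+1]\times\{i,i+1\}$ with $k$ an integer. It is \emph{good} if
$y\ge v/2$ on all of it or $y\le-v/2$ on all of it, and \emph{bad} otherwise. Let $o_{k,i}$
be the oscillation of $y_i$ on $[k,k+1]$. In a bad cell either one of the two oscillations
exceeds $v/4$, or one of the two paths stays in $[-3v/4,3v/4]$, or $|y_i-y_{i+1}|\ge v$
throughout. Hence, if all cells are bad,
\[
\mathcal U+\sum o_{k,i}^2\ge c\Big(gv^2TL+\sum_i(|y_i(0)|-v)^2\Big).
\]
For a small absolute $\rho>0$, the Brownian kernel at time one, weighted by $e^{\rho o^2}$, is
at most $Ce^{-c(y-y')^2}$. This is because the oscillation of a Brownian bridge has Gaussian
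tails. Using $\mathcal U\ge\rho\,\mathcal U$, we find that all cells are bad with probability
at most $z^{TL}$, where $z=Ce^{-cgv^2}$.

By the Markov property, the measure is reflection positive with respect to the integer times
and to the layers. Badness is invariant under the reflections of a cell. In this situation
the chessboard estimate \cite{FILS} bounds the probability that $N$ given cells are bad by
the power $N/(TL)$ of the probability that all cells are bad, hence by $z^N$.

Good cells which touch have the same sign. Suppose that two cells with $k=0$ are not joined
by a chain of good cells. Then there is a $*$-connected set of $N\ge1$ bad cells within
distance $N$ of one of them. Indeed, there is such a set which contains or surrounds one of
the two cells, or else one which winds around the torus and meets $\{k=0\}$, and in that case
$N\ge L$. For $C_*$ large this has probability at most $\sum_N(Cz)^N\le1/10$.

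Let $f$ be the truncation to $[-v/2,v/2]$. By Ginibre's inequality,
\[
\av{y_i(0)y_j(0)}\ge\av{f(y_i(0))f(y_j(0))}\ge v^2/5.
\]
Let $T\to\infty$, and let $\Omega$ be the normalized ground state at $\eta=0$. We obtain that
$\bar\phi=L^{-1}\sum_i\phi_i$ has second moment $s^2\ge3\mu/5$ in the state $\Omega$.

Let $\mathcal E(\eta)$ be the lowest eigenvalue of \eqref{chain}. For the trial function
$F\Omega$ with $F=\max(\bar\phi,0)$, the excess energy at $\eta=0$ is
$\int|\nabla F|^2\Omega^2/\int F^2\Omega^2=1/(Ls^2)$. The mean of $\bar\phi$ in this state is
at least $s$, by H\"older's inequality. So
$\mathcal E(\eta)\le\mathcal E(0)+1/(Ls^2)-\eta Ls$. Since $\mathcal E$ is concave,
\[
\lim_{T\to\infty}M_{T,L}=-\frac{\mathcal E'(\eta)}L\ge
\frac{\mathcal E(0)-\mathcal E(\eta)}{\eta L}\ge s-\frac1{\eta L^2s^2}.
\]
Letting $L\to\infty$ gives $M(b,\ka)\ge\sqrt{3\mu/5}$.\qed

\end{document}
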